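\documentclass[10pt,a4paper]{article}
\usepackage[margin=1.1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}{Proposition}[section]
\newtheorem{lemma}{Lemma}[section]
\newtheorem{assumption}{Assumption}[section]
\theoremstyle{remark}
\newtheorem*{remark}{Remark}
\newcommand{\cX}{\mathcal X}
\newcommand{\cY}{\mathcal Y}
\newcommand{\cA}{\mathcal A}
\newcommand{\cP}{\mathcal P}
\newcommand{\cF}{\mathcal F}
\newcommand{\R}{\mathbb R}
\newcommand{\KL}{\mathrm{KL}}
\newcommand{\BL}{\mathrm{BL}}
\newcommand{\dist}{\operatorname{dist}}

\title{Particle Filtering and Maximum Likelihood Estimation\\ for Deterministic Chaotic Dynamics}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
The long-time theory of particle filters and of particle maximum likelihood relies on noise in the state dynamics. In many applications there is no such noise, and the state follows a deterministic chaotic map. The customary remedy is to perturb the particles by a small artificial noise. We prove that this remedy is correct over an infinite time horizon whenever the law of the state satisfies Pesin's entropy formula, as Sinai--Ruelle--Bowen measures do. As the artificial noise vanishes and the number of particles grows polynomially in its inverse, the particle filter converges to the optimal filter of the noise-free model under an observability condition. The particle maximum likelihood estimator is consistent under an identifiability condition. No uniform hyperbolicity, mixing, stochastic stability or filter stability is assumed, and the observation noise need not be small. The results cover the Lorenz attractor, the H\'enon attractors of Benedicks and Young, almost every logistic map and all smooth volume-preserving diffeomorphisms. For expanding maps, the entropy formula is also necessary for convergence of the filter.
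\end{abstract}

\section{Introduction}\label{s1}

In a state-space model, a hidden Markov process is seen through noisy measurements. Estimating its current state requires the optimal filter, and estimating the model parameters requires the likelihood. Neither has a closed form in a non-linear model, and both are routinely approximated by particle methods. Error bounds which do not grow with time were first obtained for strongly mixing models \cite{DG,LO}. Considerably weaker conditions are now available \cite{vHu,DMO,DMG}.

For parameter estimation, Poyiadjis, Doucet and Singh \cite{PDS} introduced a particle approximation to the derivative of the filter, whose stability was established in \cite{DDS}. Tadi\'c and Doucet \cite{TD} showed that its bias is $O(1/N)$ uniformly in time, $N$ being the number of particles. They used this bound to analyze recursive maximum likelihood \cite{TD2}. Their results require a transition density which is bounded above and below, and their constants deteriorate as the state noise decreases.

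We consider the opposite extreme, where there is no state noise at all. This is the situation for ordinary differential equation models, and in particular for the chaotic systems used in data assimilation. A particle filter run with the true dynamics then collapses: resampling eventually leaves a single particle, which follows one orbit forever. Since the first paper on the bootstrap filter \cite{GSS}, practitioners have added a small artificial noise to the particles, a device known as roughening or jittering. This changes the model. In a chaotic system, noise of size $\sigma$ has a macroscopic effect after about $\log(1/\sigma)$ steps, so continuity arguments justify roughening only on that time scale. The results quoted above say that the particles approximate the filter and the likelihood of the \emph{perturbed} model. They do not say whether these are the right objects to approximate.

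What is known about the noise-free model concerns either uniformly hyperbolic dynamics or accurate observations. Its optimal filter is stable for expanding and uniformly hyperbolic maps \cite{BM,OKB}. Tracking errors have been bounded when the observation noise is small \cite{GH,SS}. Likelihood inference for chaotic systems goes back to \cite{Ber}. McGoff, Mukherjee, Nobel and Pillai \cite{MMNP} proved consistency of the exact maximum likelihood estimator under conditions which they verified for shifts of finite type and Axiom A systems. The standard examples of chaos, such as the Lorenz, H\'enon and logistic systems, lie outside that class.

In this paper, we show that roughening is governed by two classical invariants of the true dynamics: the entropy $h$, and the sum $\Lambda$ of the positive Lyapunov exponents. As $\sigma\to0$, the particle filter loses at most $\Lambda-h$ units of log-likelihood per observation relative to the optimal filter. This deficit is zero exactly when Pesin's entropy formula holds. In that case, we prove that the particle filter converges to the optimal filter over an infinite horizon and that particle maximum likelihood is consistent. For expanding maps, we prove that convergence of the filter fails whenever the deficit is positive. To our knowledge, these are the first results on the long-time convergence of a particle filter to the optimal filter of a deterministic chaotic system. They also appear to be the first consistency results for a likelihood-based estimator which cover the three examples above.

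The mechanism is as follows. Forcing the noisy dynamics to follow one prescribed orbit costs $\Lambda$ per step in relative entropy, however small $\sigma$ is. The orbit to be followed is itself random, and averaging over it gives back $h$. Each half of this balance has precedents. The cost $\Lambda$ appears in the data-rate theorem of linear control \cite{NE}. The difference $\Lambda-h$ is a large deviation rate for volume \cite{You}, and it plays a central role in the study of zero-noise limits \cite{Kif,CY}. To pass from forecasts of the observations to the state, we use the observability principle of \cite{vHo}, whose entropic form is discussed in \cite{RvH}. The consistency proof follows the testing method of \cite{Sch}; see \cite{DMOH} for hidden Markov models.

The paper is organized as follows. Section \ref{s2} specifies the model and the algorithm, and states the main results. Sections \ref{s3}--\ref{s5} contain auxiliary results, and Section \ref{s6} completes the proofs.

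\section{Main Results}\label{s2}

\subsection{Deterministic State-Space Models and Optimal Filter}

The state space is the torus $\cX=\R^{d_x}/\mathbb Z^{d_x}$, with uniform probability measure $dx$. Bounded dynamics in $\R^{d_x}$ are reduced to this case in Subsection \ref{s23}. The observation space $\cY$ is a Borel subset of $\R^{d_y}$ with a $\sigma$-finite measure $\nu$, and the parameter set $\Theta\subset\R^d$ is compact. For $\theta\in\Theta$, we are given a map $T_\theta:\cX\to\cX$ and a probability density $q_\theta(\cdot|x)$ with respect to $\nu$.

Let $\theta^*$ be the true parameter, and write $T=T_{\theta^*}$ and $q=q_{\theta^*}$. Let $\mu$ be a $T$-invariant probability measure. The states and observations satisfy
\begin{equation}\label{model}
X_0\sim\mu,\qquad X_{n+1}=T(X_n),\qquad P(Y_n\in dy\,|\,X_0,Y_{0:n-1})=q(y|X_n)\nu(dy),
\end{equation}
where $Y_{m:n}=(Y_m,\dots,Y_n)$. The optimal predictor and the optimal filter are
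\[
\xi_n=P(X_n\in\cdot\,|\,Y_{0:n-1}),\qquad \pi_n=P(X_n\in\cdot\,|\,Y_{0:n}).
\]
We write $\rho(f)=\int f\,d\rho$. The set $\cP(\cX)$ of probability measures on $\cX$ is compact in the bounded Lipschitz metric $\|\cdot\|_{\BL}$, which metrizes weak convergence. For $\rho\in\cP(\cX)$, the density of $k$ observations under parameter $\theta$ and initial law $\rho$ is
\[
p_\theta^k(y_{0:k-1}|\rho)=\int\prod_{j=0}^{k-1}q_\theta(y_j|T_\theta^jx)\,\rho(dx).
\]
Thus $p^k=p^k_{\theta^*}(\cdot|\mu)$ is the density of $Y_{0:k-1}$.

Let $h$ be the Kolmogorov--Sinai entropy of $(T,\mu)$. With $\nabla T^k$ denoting the Jacobian matrix of $T^k$, put
\begin{equation}\label{Lambda}
\Lambda=\lim_{k\to\infty}\Lambda_k,\qquad
\Lambda_k=\frac1{2k}\int\log\det\big(I+\nabla T^k(x)^\top\nabla T^k(x)\big)\mu(dx).
\end{equation}
For continuously differentiable $T$, Oseledets' theorem shows that the limit exists and equals the $\mu$-average of the sum of the positive Lyapunov exponents. Ruelle's inequality \cite{Rue} states that $h\le\Lambda$.

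\subsection{Particle Approximation with Artificial Noise}

Let $\sigma\in(0,1]$ and $\alpha\in[0,1/2]$. Let $G_\sigma$ be the density on $\cX$ of a centered Gaussian vector with covariance $\sigma^2I$, reduced modulo one. The artificial noise has density $\kappa$, where
\[
\kappa=(1-\alpha)G_\sigma+\alpha,\qquad \varepsilon=\frac{\min\kappa}{\max\kappa}.
\]
For $\alpha=0$ the noise is Gaussian. For $\alpha>0$, a particle is occasionally moved to a uniformly chosen point. Since $\max G_\sigma$ is of order $\sigma^{-d_x}$, there is a constant $C$ depending only on $d_x$ such that
\begin{equation}\label{eps}
\varepsilon\le\min\kappa,\qquad C^{-1}\alpha\sigma^{d_x}\le\varepsilon\le C\sigma^{d_x}.
\end{equation}

The \emph{roughened model} is the Markov chain $\{Z_n\}_{n\ge0}$ with transition density $\kappa(z'-T_\theta z)$, observed through $q_\theta$. We denote the density of its first $k$ observations by $\hat p_\theta^k(\cdot|\rho)$ when $Z_0\sim\rho$, and by $\hat p_\theta^k$ when $Z_0$ is uniform.

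The algorithm is the bootstrap filter for this model, run on the observations \eqref{model}. Put $f_0=1$. At time $n$, particles $\hat X_{n,1},\dots,\hat X_{n,N}$ are drawn independently from the density $f_n$, using fresh random numbers. Then we set
\begin{equation}\label{pf}
\begin{aligned}
&\hat\xi_n=\frac1N\sum_{i=1}^N\delta_{\hat X_{n,i}},\qquad
\hat l_n=\hat\xi_n\big(q_\theta(Y_n|\cdot)\big),\\
&\hat\pi_n(dx)=\frac{q_\theta(Y_n|x)\hat\xi_n(dx)}{\hat l_n},\qquad
f_{n+1}(x')=\int\kappa(x'-T_\theta x)\hat\pi_n(dx).
\end{aligned}
\end{equation}
The product $\hat l_0\cdots\hat l_{n-1}$ is the particle likelihood. The algorithm uses neither $\mu$ nor any derivative of $T$. We measure the quality of its forecasts by
\begin{equation}\label{rn}
r_n=E\log\frac{\xi_n(q(Y_n|\cdot))}{\hat l_n}.
\end{equation}
This is the expected relative entropy of the optimal forecast of $Y_n$ with respect to the particle forecast. In particular, $r_n\ge0$.

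\subsection{Convergence of Particle Approximation}\label{s23}

The results are based on the following assumptions.

\begin{assumption}\label{a1}
$T_\theta(x)$ is continuous in $(\theta,x)$, and Lipschitz in $\theta$ uniformly in $x$. The true map $T$ is continuously differentiable.
\end{assumption}

\begin{assumption}\label{a2}
$q_\theta(y|x)$ is Borel in $y$ and continuous in $(\theta,x)$. There is a Borel function $\Gamma:\cY\to[1,\infty)$ such that $E\log\Gamma(Y_0)<\infty$ and $1/\Gamma(y)\le q_\theta(y|x)\le\Gamma(y)$ for all $\theta,x,y$.
\end{assumption}

\begin{assumption}\label{a3}
Pesin's entropy formula holds, i.e., $h=\Lambda$.
\end{assumption}

\begin{assumption}\label{a4}
(i) $q(y|x)=g(y|b(x))$, where $b:\cX\to\R^s$ is continuous. Different probability measures $\lambda$ on $b(\cX)$ give different laws $\big(\int g(y|v)\lambda(dv)\big)\nu(dy)$.

(ii) Let $\cA=\bigcap_{j\ge0}T^j(\cX)$. There is a Borel set $\cA_0\subset\cA$ with $\mu(\cA_0)=1$ and the following property: if $x\in\cA_0$, $x'\in\cA$ and $b(T^jx)=b(T^jx')$ for all $j\ge0$, then $x=x'$.
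\end{assumption}

Assumptions \ref{a2} and \ref{a4}(i) hold when $Y_n$ equals $b(X_n)$ plus non-degenerate Gaussian noise of any size. Assumption \ref{a4}(ii) says that noiseless measurements of the future would determine the state. It holds if $b$ is injective on $\cA$. It also allows partial observation, and it is the kind of property which delay embedding theorems \cite{Tak} establish for generic scalar $b$.

Assumption \ref{a3} is the only condition on the long-time behavior of the dynamics. For a $C^2$ diffeomorphism, it holds exactly when $\mu$ has absolutely continuous conditional measures on unstable manifolds, which is the defining property of Sinai--Ruelle--Bowen (SRB) measures \cite{LS,LY}. It holds in particular for:
\begin{itemize}
\item every volume-preserving $C^2$ diffeomorphism, with $\mu$ the volume \cite{Pes};
\item the physical measure of the classical Lorenz flow, sampled at any fixed interval \cite{Tuc,APPV};
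\item the SRB measures of H\'enon maps constructed in \cite{BY};
\item the physical measure of the logistic map $x\mapsto\theta x(1-x)$, for Lebesgue-almost every $\theta\in(0,4]$ \cite{Lyu,Led}.
\end{itemize}

\begin{remark}
A system in $\R^{d_x}$ whose invariant measure has compact support is put on the torus as follows. Rescale so that the support lies well inside the unit cube, and modify the map smoothly away from the support so that it takes values in a smaller closed cube. This changes neither $h$ nor $\Lambda$. If the whole state is observed, take $b$ to be the identity on the smaller cube. A compact manifold is treated by embedding it and composing the map with a smooth retraction of a tubular neighborhood.
\end{remark}

The algorithm parameters $(\sigma,\alpha,\theta,N)$ and a window length $L$ will run through an arbitrary sequence along which
\begin{equation}\label{S}
\sigma\to0,\qquad\alpha\to0,\qquad\frac{|\theta-\theta^*|}{\sigma}\to0,\qquad N\ge\varepsilon^{-3},\qquad\frac{L}{\log(1/\varepsilon)}\to\infty.
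\end{equation}
By \eqref{eps}, the choice $\alpha=\sigma$ allows $N=O(\sigma^{-3(d_x+1)})$ and any $L\gg\log(1/\sigma)$. The main results are the next three theorems.

\begin{theorem}\label{t1}
Suppose that Assumptions \ref{a1} and \ref{a2} hold. Then, along any sequence satisfying \eqref{S},
\[
\limsup\ \sup_{m\ge0}\ \frac1L\sum_{n=m}^{m+L-1}r_n\le\Lambda-h.
\]
\end{theorem}

\begin{theorem}\label{t2}
Suppose that Assumptions \ref{a1}, \ref{a2} and \ref{a4} hold. For fixed $\sigma,\alpha,\theta,N$, the long-run error
\[
\mathcal E=\lim_{n\to\infty}E\|\hat\pi_n-\pi_n\|_{\BL}
\]
exists, and it has the following properties.

(i) If Assumption \ref{a3} holds, then, along any sequence satisfying \eqref{S},
\begin{equation}\label{t2eq}
\mathcal E\le\sup_{m\ge0}\ \frac1L\sum_{n=m}^{m+L-1}E\|\hat\pi_n-\pi_n\|_{\BL}\longrightarrow0.
\end{equation}

(ii) Suppose that $b$ is injective and that $T$ is expanding, i.e., $\|\nabla T(x)^{-1}\|<1$ for all $x$. If Assumption \ref{a3} fails, then there is $c>0$ such that $\mathcal E\ge c$ for $\theta=\theta^*$ and all $\sigma,\alpha,N$.
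\end{theorem}

The parameters which are able to reproduce the law of the data form the set
\[
\Theta^*=\big\{\theta\in\Theta:\text{ for some }\rho\in\cP(\cX),\ p^k_\theta(\cdot|\rho)=p^k\ \ \nu^k\text{-a.e. for all }k\ge1\big\}.
\]

\begin{theorem}\label{t3}
Suppose that Assumptions \ref{a1}--\ref{a3} hold and that $\mu$ is ergodic. For sample size $n$, use any $\sigma_n,\alpha_n,N_n$ such that $\sigma_n\to0$, $\alpha_n\to0$, $\log(1/\varepsilon_n)=o(n)$ and $N_n\ge\varepsilon_n^{-3}$.

(i) Let $\Theta_n\subset\Theta$ be finite sets with $\log|\Theta_n|=o(n)$ and $\dist(\theta^*,\Theta_n)=o(\sigma_n)$. If $\hat\theta_n$ maximizes the particle likelihood $\hat l_0\cdots\hat l_{n-1}$ over $\Theta_n$, then $\dist(\hat\theta_n,\Theta^*)\to0$ in probability.

(ii) The same conclusion holds for any estimator $\hat\theta_n$ which maximizes $\log\hat p_\theta^n(Y_{0:n-1})$ over $\Theta$ up to an error $o(n)$.
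\end{theorem}

Theorems \ref{t1}--\ref{t3} are proved in Section \ref{s6}.

Theorem \ref{t2} compares the particles with the optimal filter of the noise-free model, which knows $\mu$ exactly. The invariant law of the roughened chain is not required to approach $\mu$, and $T$ may have many other attractors. For expanding maps with injective $b$, the two parts of the theorem show that roughening converges if and only if the entropy formula holds.

Theorem \ref{t3} assumes nothing about the long-time behavior of $T_\theta$ for $\theta\ne\theta^*$. This matters because, in families such as the logistic one, the physical measure depends discontinuously on $\theta$. The price is that $\Theta^*$ is defined through all initial laws, rather than through one prescribed invariant measure for each $\theta$ as in \cite{MMNP}. The set is easily identified for fully observed systems. Suppose that $q_\theta=q$ satisfies Assumption \ref{a4}(i), and that every $T_\theta$ maps $\cX$ into one compact set on which $b$ is injective. By Lemma \ref{l2}(i) below, the law of $(Y_1,Y_2)$ then determines that of $(X_1,X_2)$. Hence $\theta\in\Theta^*$ if and only if $T_\theta=T$ on the support of $\mu$. Taking $\sigma_n=\alpha_n=1/\log n$ and a grid of mesh $\sigma_n^2$ gives a consistent estimator at cost $n(\log n)^{O(1)}$.

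Part (ii) of Theorem \ref{t3} complements \cite{TD}. When $\Gamma$ is bounded and $T_\theta$, $q_\theta$ have bounded derivatives in $\theta$, the roughened model satisfies the assumptions of that paper for each fixed $\sigma$. Its filter derivative can therefore be approximated with bias $O(1/N)$ uniformly in time. Part (ii) shows that the global maximizer of the corresponding likelihood recovers the parameter of the deterministic system.

The theorems have three limitations. They give no rate of convergence in $\sigma$ or $n$. The sufficient number of particles is exponential in $d_x$. Finally, they concern the filter and the likelihood, and we make no claim that the filter derivative has a limit as $\sigma\to0$.

\section{Results Related to Laws of Observations}\label{s3}

This section records how the law of the observations depends on the model and on the initial distribution. The results are used in Proposition \ref{p2} and in the proofs of Theorems \ref{t2} and \ref{t3}. Assumptions \ref{a1} and \ref{a2} are in force from now on, and $\|\cdot\|_1$ is the norm of $L^1(\nu^k)$.

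\begin{lemma}\label{l1}
Let $k\ge1$ and $\vartheta\in\Theta$.

(i) The map $(\theta,\rho)\mapsto p_\theta^k(\cdot|\rho)$ is continuous from $\Theta\times\cP(\cX)$ to $L^1(\nu^k)$.

(ii) $\sup_\rho\|\hat p_\theta^k(\cdot|\rho)-p_\vartheta^k(\cdot|\rho)\|_1\to0$ as $(\theta,\sigma,\alpha)\to(\vartheta,0,0)$.
\end{lemma}

\begin{proof}
For fixed $y_{0:k-1}$, the integrand defining $p^k_\theta$ is continuous on the compact set $\Theta\times\cX$. Hence (i) follows from Scheff\'e's lemma.

By convexity and compactness, it is enough to prove (ii) along a sequence $\rho=\delta_{x_j}$ with $x_j\to x$. Along such a sequence, $Z_{0:k-1}$ converges in probability to $(x,T_\vartheta x,\dots,T_\vartheta^{k-1}x)$. So $\hat p_\theta^k(\cdot|\delta_{x_j})\to p^k_\vartheta(\cdot|\delta_x)$ pointwise, and therefore in $L^1$. Together with (i), this proves (ii).
\end{proof}

For a bounded Borel function $\psi$ on $\cY^k$, put
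\[
K\psi(z_{0:k-1})=\int\psi(y_{0:k-1})\prod_{j=0}^{k-1}q(y_j|z_j)\,\nu^k(dy_{0:k-1}).
\]

\begin{lemma}\label{l2}
(i) Suppose that Assumption \ref{a4}(i) holds. Then every continuous function of $(b(z_0),\dots,b(z_{k-1}))$ is a uniform limit of functions $K\psi$.

(ii) Suppose that Assumption \ref{a4} holds. If $\rho(\cA_0)=1$, $\rho'(\cA)=1$ and $p^k_{\theta^*}(\cdot|\rho)=p^k_{\theta^*}(\cdot|\rho')$ almost everywhere for all $k$, then $\rho=\rho'$.
\end{lemma}

\begin{proof}
(i) Let $k=1$. Each $K\psi$ is continuous and factors through $b$. Since $\cX$ is compact, these functions define a linear subspace of $C(b(\cX))$, which contains the constants. A signed measure annihilating the subspace has total mass zero. It is therefore a multiple of the difference of two probability measures which give the same observation law, and so it vanishes. By the Hahn--Banach theorem, the subspace is dense. For general $k$, use product functions $\psi$ and the density of sums of products in $C(b(\cX)^k)$.

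(ii) By (i), the continuous map $\Psi(x)=(b(T^jx))_{j\ge0}$ has the same law under $\rho$ and $\rho'$. If $B\subset\cA_0$ is compact, then $\Psi(B)$ is compact and $\cA\cap\Psi^{-1}(\Psi(B))=B$. Hence $\rho(B)=\rho'(B)$. Inner regularity gives $\rho'\ge\rho$, and both are probability measures.
\end{proof}

\section{Results Related to Entropy of Roughened Model}\label{s4}

In this section, we bound the relative entropy $\KL(p^L\|\hat p_\theta^L)$ from above and from below. No particles are involved. Proposition \ref{p1} is the main step towards all three theorems, while Proposition \ref{p2} yields Part (ii) of Theorem \ref{t2}.

We write $\mathrm H$ for Shannon entropy and $\mathrm I$ for mutual information. A \emph{regular partition} is a finite Borel partition of $\cX$ whose cells have $\mu$-null boundaries, and $w(x)$ denotes the cell containing $x$. We use the following standard facts \cite[Chapters 4 and 8]{Wal}. The quantity $n^{-1}\mathrm H(w(X_0),\dots,w(X_{n-1}))$ decreases to a limit $h(w)\le h$. There are regular partitions of arbitrarily small diameter, and $h(w)\to h$ as the diameter tends to zero.

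\begin{proposition}\label{p1}
Along any sequence with $\sigma\to0$, $\alpha\to0$, $|\theta-\theta^*|/\sigma\to0$ and $L/\log(1/\sigma)\to\infty$,
\[
\limsup\frac1L\KL(p^L\|\hat p_\theta^L)\le\Lambda-h.
\]
\end{proposition}

\begin{proof}
Fix $\delta>0$. Put $A_k=\nabla T(X_k)$ and $a=\max\{1,\sup_x\|\nabla T(x)\|\}$. Let $U_0,U_1,\dots$ be independent standard Gaussian vectors in $\R^{d_x}$. Given $X_0$, we call
\[
e_{k+1}=A_ke_k+U_k
\]
the \emph{linear chain}. Given also $e_0$, its position at time $k$ is Gaussian with mean $\nabla T^k(X_0)e_0$ and covariance $\Sigma_k$, where $\Sigma_0=0$ and $\Sigma_{k+1}=A_k\Sigma_kA_k^\top+I$.

\emph{Step 1: growth of the covariance.} We show that there is an integer $J\ge1$ such that
\begin{equation}\label{J}
\tfrac12E\log\det\Sigma_J+\tfrac12d_xa^2\le J(\Lambda+\delta).
\end{equation}
Choose $\ell$ with $\Lambda_\ell\le\Lambda+\delta/2$. Put $B_i=\nabla T^\ell(X_{i\ell})$, $R_0=I$ and $R_{i+1}=B_iR_iB_i^\top+I$. In the order of symmetric matrices,
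\[
\Sigma_{(i+1)\ell}\le B_i\Sigma_{i\ell}B_i^\top+\ell a^{2\ell}I .
\]
By induction, $\Sigma_{i\ell}\le\ell a^{2\ell}R_i$. Since $R_i\ge I$,
\begin{align*}
\det R_{i+1}&=\det\big(I+R_i^{1/2}B_i^\top B_iR_i^{1/2}\big)\\
&\le\det\big(R_i+R_i^{1/2}B_i^\top B_iR_i^{1/2}\big)=\det R_i\,\det(I+B_i^\top B_i).
\end{align*}
Stationarity and \eqref{Lambda} now give
\[
\tfrac12E\log\det\Sigma_{i\ell}\le\tfrac12d_x\log(\ell a^{2\ell})+i\ell\Lambda_\ell .
\]
Thus \eqref{J} holds with $J=i\ell$ for large $i$. This $J$ is fixed from now on.

\emph{Step 2: the cost of following one orbit.} We construct a process $\{e_k\}_{k\ge0}$ which is conditionally independent of the observations given $X_0$. The vectors $e_0,e_J,e_{2J},\dots$ are independent standard Gaussians, independent of $X_0$. Given these vectors and $X_0$, the gaps are filled with independent bridges of the linear chain. The law of $(X_0,e)$ does not depend on $\sigma$, and the law of $(X_k,e_k,Y_k)$ depends only on $k$ modulo $J$. Each $e_k$ has a finite second moment, because the matrices $A_k$ are bounded. Define
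\[
Z_k=X_k+\sigma e_k\pmod1 ,
\]
and let $n$ be the least multiple of $J$ with $n\ge L$.

On the first block, our process and the linear chain have the same bridges and differ only in the law of the endpoint. Given $X_0$ and $e_0$, the relative entropy of the former with respect to the latter is therefore
\[
\KL\big(\mathcal N(0,I)\,\|\,\mathcal N(v,\Sigma_J)\big)=\tfrac12\big(\log\det\Sigma_J+\operatorname{tr}\Sigma_J^{-1}-d_x+v^\top\Sigma_J^{-1}v\big),
\]
where $v=\Phi A_0e_0$ and $\Phi=A_{J-1}\cdots A_1$. We have $\Sigma_J\ge I$ and $\Sigma_J\ge\Phi\Phi^\top$. Hence $\operatorname{tr}\Sigma_J^{-1}\le d_x$ and $v^\top\Sigma_J^{-1}v\le|A_0e_0|^2$. By \eqref{J}, the expected relative entropy is at most $J(\Lambda+\delta)$.

Next, let $\Delta(z)\in\R^{d_x}$ be a shortest representative of $T_\theta z-Tz$. By Assumption \ref{a1}, $\sup_z|\Delta(z)|=o(\sigma)$. Put
\[
F(x,e)=\int_0^1\nabla T(x+t\sigma e)e\,dt+\frac{\Delta(x+\sigma e)}\sigma ,
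\]
so that
\begin{equation}\label{lift}
T_\theta(x+\sigma e)=Tx+\sigma F(x,e)\pmod1 .
\end{equation}
We call $e_{k+1}=F(X_k,e_k)+U_k$, started from a standard Gaussian, the \emph{non-linear chain}. If it replaces the linear chain as the reference law, the expected relative entropy on the first block changes by
\[
\tfrac12\sum_{k=0}^{J-1}E\big(|e_{k+1}-F(X_k,e_k)|^2-|e_{k+1}-A_ke_k|^2\big).
\]
This tends to zero by dominated convergence, since $F(x,e)\to\nabla T(x)e$ and eventually $|F(x,e)|\le a|e|+1$. All blocks contribute equally, by stationarity. The chain rule thus shows that the conditional law of $e_{0:n}$ given $X_0$ has expected relative entropy at most $n(\Lambda+\delta+o(1))$ with respect to the non-linear chain.

Let $Q$ be the law of the first $n+1$ states of the roughened model, with uniform initial law. By \eqref{lift}, the image of the non-linear chain under $e_k\mapsto X_k+\sigma e_k$ has density
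\[
G_\sigma(z_0-X_0)\prod_{k=0}^{n-1}G_\sigma(z_{k+1}-T_\theta z_k).
\]
This is at most $(1-\alpha)^{-n}\max G_\sigma$ times the density of $Q$. Relative entropy does not increase under a map, $\alpha\to0$, and $\log\max G_\sigma=O(\log(1/\sigma))=o(n)$. Consequently,
\begin{equation}\label{cost}
E\,\KL\big(P(Z_{0:n}\in\cdot\,|X_0)\,\|\,Q\big)\le n(\Lambda+\delta+o(1)).
\end{equation}

\emph{Step 3: averaging over the orbit.} Let $P_Z$ be the unconditional law of $Z_{0:n}$. The left side of \eqref{cost} equals $\KL(P_Z\|Q)+\mathrm I(X_0;Z_{0:n})$. Choose a regular partition with $h(w)\ge h-\delta$. Then
\[
\mathrm I(X_0;Z_{0:n})\ge\mathrm H\big(w(X_0),\dots,w(X_n)\big)-\sum_{k=0}^n\mathrm H\big(w(X_k)\,|\,Z_k\big).
\]
As the boundaries are $\mu$-null, $P(w(X_k)\ne w(Z_k))\to0$. The convergence is uniform in $k$, because only $J$ different laws of $(X_k,e_k)$ occur. By Fano's inequality, the last sum is $o(n)$. Therefore
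\begin{equation}\label{balance}
\KL(P_Z\|Q)\le n(\Lambda-h+2\delta+o(1)).
\end{equation}

\emph{Step 4: the observations.} Compare the joint law of $(Z_{0:n},Y_{0:n})$ with the joint law of the states and observations of the roughened model. The conditional law of $Y_{0:n}$ given $Z_{0:n}$ is a mixture of the product laws $\prod_kq(\cdot|X_k)$. The chain rule and convexity of relative entropy give
\[
\KL(p^L\|\hat p^L_\theta)\le\KL(P_Z\|Q)+\sum_{k=0}^nE\log\frac{q(Y_k|X_k)}{q_\theta(Y_k|Z_k)}.
\]
Each logarithm tends to zero and is bounded in absolute value by $2\log\Gamma(Y_k)$. Its expectation tends to zero uniformly in $k$, again because only $J$ laws occur. Since $n/L\to1$ and $\delta$ is arbitrary, \eqref{balance} proves the proposition.
\end{proof}

\begin{proposition}\label{p2}
Under the hypotheses of Theorem \ref{t2}(ii), there are $c>0$ and $k\ge1$ such that $\KL(p^n\|\hat p^n_{\theta^*})\ge cn$ for all $\sigma$, $\alpha$ and all multiples $n$ of $k$.
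\end{proposition}

\begin{proof}
All Lyapunov exponents are positive, so $\Lambda=\int\log|\det\nabla T|\,d\mu$. Put $\delta=(\Lambda-h)/6>0$. Choose a regular partition so fine that, on each cell, $T$ is injective and $\log|\det\nabla T|$ varies by at most $\delta$. For a cell $u$, let $D(u)$ be the infimum of $\log|\det\nabla T|$ over $u$.

Let $\hat P$ and $\hat E$ refer to the roughened model with parameter $\theta^*$ and uniform $Z_0$. Fix cells $u_0,\dots,u_{n-1}$, and condition on the artificial noise. On the set of initial points for which $Z_j\in u_j$ for all $j<n$, the map $Z_0\mapsto Z_n$ is injective and its Jacobian is at least $\exp\sum_jD(u_j)$. The image has volume at most one. Hence
\begin{equation}\label{vol}
\hat P(Z_j\in u_j\text{ for all }j<n)\le\exp\Big(-\sum_{j<n}D(u_j)\Big).
\end{equation}

Choose $k$ and a strictly positive probability vector $\gamma$ on words of $k$ cells such that
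\[
-E\log\gamma\big(w(X_0),\dots,w(X_{k-1})\big)\le k(h+2\delta).
\]
Put
\[
V(z_{0:k-1})=-\log\gamma\big(w(z_0),\dots,w(z_{k-1})\big)-\sum_{j<k}D(w(z_j)).
\]
Then $EV(X_{0:k-1})\le-3k\delta$. The function $V$ is bounded, and it is almost surely continuous at $X_{0:k-1}$. So there is a continuous $V'\ge V$ with $EV'(X_{0:k-1})\le-2k\delta$. Since $b$ is injective, Lemma \ref{l2}(i) provides a bounded $\psi$ with $V'\le K\psi\le V'+k\delta$. In particular, $E\psi(Y_{0:k-1})\le-k\delta$.

Let $n=mk$. Let $S_V$ and $S_\psi$ be the sums of $V$ and $\psi$ over the $m$ consecutive blocks of states and observations, respectively. Summing \eqref{vol} over words gives $\hat Ee^{-S_V}\le1$, and so $\hat Ee^{-tS_V}\le1$ for $t\in(0,1]$. Given the states, the blocks of observations are independent, and $K\psi\ge V$. Hoeffding's lemma then yields
\[
\hat Ee^{-tS_\psi}\le e^{mt^2\|\psi\|_\infty^2/2}.
\]
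By the variational formula for relative entropy,
\[
\KL(p^n\|\hat p^n_{\theta^*})\ge-tES_\psi-\log\hat Ee^{-tS_\psi}\ge m\big(tk\delta-t^2\|\psi\|_\infty^2/2\big).
\]
It remains to fix a small $t$. None of the choices depends on $\sigma$ or $\alpha$.
\end{proof}

\section{Results Related to Particle Approximations}\label{s5}

Here we study the recursion \eqref{pf}. Proposition \ref{p3} compares the particle likelihood with the likelihood of the roughened model. Its first part is the well-known unbiasedness property \cite{DM}. Proposition \ref{p4} is needed only for Theorem \ref{t2}. We denote by $\cF_n$ the $\sigma$-algebra generated by all the observations and by the particles up to time $n$, and by $\cF_{-1}$ the one generated by the observations alone.

\begin{proposition}\label{p3}
Let $m\ge0$ and $k\ge1$.

(i) $E(\hat l_m\cdots\hat l_{m+k-1}|\cF_m)=\hat p^k_\theta(Y_{m:m+k-1}|\hat\xi_m)$ and $E(\hat l_0\cdots\hat l_{k-1}|\cF_{-1})=\hat p^k_\theta(Y_{0:k-1})$.

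(ii) If $N\ge\varepsilon^{-3}$, then
\[
\sum_{n=m}^{m+k-1}E\log\hat l_n\ge E\log\hat p_\theta^k(Y_{0:k-1})-\log(1/\varepsilon)-k\,\tau(\varepsilon),
\]
where $\tau(\varepsilon)=\sqrt\varepsilon+10\,E\big(\log\Gamma(Y_0);\,\Gamma(Y_0)^8>1/\varepsilon\big)$ tends to zero with $\varepsilon$.
\end{proposition}

\begin{proof}
Put $\beta_{m+k}=1$ and, for $m\le n<m+k$,
\[
\beta_n(x)=q_\theta(Y_n|x)\int\kappa(x'-T_\theta x)\beta_{n+1}(x')\,dx',\qquad
W_n=\frac{\hat\xi_n(\beta_n)}{\int f_n\beta_n\,dx}.
\]
Then $\rho(\beta_m)=\hat p^k_\theta(Y_{m:m+k-1}|\rho)$ for every $\rho$, and $E(W_n|\cF_{n-1})=1$. By \eqref{pf}, we have $\int f_{n+1}\beta_{n+1}\,dx=\hat\xi_n(\beta_n)/\hat l_n$. Therefore
\begin{equation}\label{tele}
\prod_{n=m}^{m+k-1}\hat l_n=\hat\xi_m(\beta_m)\prod_{n=m+1}^{m+k-1}W_n=\Big(\int f_m\beta_m\,dx\Big)\prod_{n=m}^{m+k-1}W_n .
\end{equation}
Taking conditional expectations proves (i).

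The ratio $\sup\beta_n/\inf\beta_n$ is at most $M_n=\Gamma(Y_n)^2/\varepsilon$. Hence $W_n\ge1/M_n$, and the variance of $W_n$ given $\cF_{n-1}$ is at most $M_n/N$. From $-\log W\le1-W+(1-W)^2/W$, we obtain
\[
E(-\log W_n|\cF_{n-1})\le\min\{M_n^2/N,\ \log M_n\}.
\]
If $\Gamma(Y_n)^8\le1/\varepsilon$, the first entry is at most $\sqrt\varepsilon$. Otherwise, the second entry is at most $10\log\Gamma(Y_n)$. So $E\log W_n\ge-\tau(\varepsilon)$. Moreover, $f_m\ge\varepsilon$ by \eqref{eps}, which gives $\int f_m\beta_m\,dx\ge\varepsilon\,\hat p^k_\theta(Y_{m:m+k-1})$. Part (ii) follows from \eqref{tele} and stationarity of the observations.
\end{proof}

\begin{proposition}\label{p4}
(i) Let $f\ge0$ be continuous and vanish on $T^j(\cX)$. Then $\sup_{n\ge j}E\hat\xi_n(f)\to0$ as $(\theta,\sigma,\alpha)\to(\theta^*,0,0)$, uniformly in $N$.

(ii) For fixed $\sigma,\alpha,\theta,N$, the sequence $E\|\hat\pi_n-\pi_n\|_{\BL}$ converges as $n\to\infty$.
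\end{proposition}

\begin{proof}
(i) The case $j=0$ is trivial. Suppose that the claim holds for $j-1$. The function $\int\kappa(x'-T_\theta x)f(x')dx'$ converges to $f(Tx)$ uniformly in $x$. Since $\hat\pi_n\le\Gamma(Y_n)^2\hat\xi_n$, we have for every $t>0$
\[
E\hat\xi_{n+1}(f)=E\hat\pi_n(f\circ T)+o(1)\le t^2E\hat\xi_n(f\circ T)+\|f\|_\infty P(\Gamma(Y_0)>t)+o(1).
\]
The function $f\circ T$ vanishes on $T^{j-1}(\cX)$. Apply the induction hypothesis, and then let $t\to\infty$.

(ii) Extend $\{(X_n,Y_n)\}$ to a two-sided stationary process. The $n$-th term of the sequence is the expected distance at time $0$ between the two filters started at time $-n$. The optimal filter $P(X_0\in\cdot\,|Y_{-n:0})$ is a function of the observations, and it converges weakly almost surely by martingale convergence. Given the observations, the vector of particles is a Markov chain on $\cX^N$ whose transition densities are at least $\varepsilon^N$. By Doeblin's argument, its conditional law at time $0$ converges in total variation as $n\to\infty$. Bounded convergence completes the proof.
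\end{proof}

\section{Proof of Main Results}\label{s6}

Theorem \ref{t1} combines Propositions \ref{p1} and \ref{p3}. The other two theorems are then deduced from it with the help of Section \ref{s3}. Throughout, $l_n=E\log\xi_n(q(Y_n|\cdot))$, so that $r_n=l_n-E\log\hat l_n$.

\begin{proof}[Proof of Theorem \ref{t1}]
The observations are stationary, and conditioning on a longer past can only improve the expected logarithmic score. Hence $l_n$ is non-decreasing. It is bounded in absolute value by $E\log\Gamma(Y_0)$, so it has a finite limit $l_\infty$. Uniformly in $m$,
\[
\sum_{n=m}^{m+L-1}l_n\le Ll_\infty=\sum_{n=0}^{L-1}l_n+o(L)=E\log p^L(Y_{0:L-1})+o(L).
\]
Together with Proposition \ref{p3}(ii), this gives
\[
\sup_{m\ge0}\sum_{n=m}^{m+L-1}r_n\le\KL(p^L\|\hat p^L_\theta)+\log(1/\varepsilon)+L\tau(\varepsilon)+o(L).
\]
By \eqref{eps} and \eqref{S}, we have $\varepsilon\to0$ and $L/\log(1/\sigma)\to\infty$. Proposition \ref{p1} now proves the theorem.
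\end{proof}

\begin{proof}[Proof of Theorem \ref{t2}]
The limit $\mathcal E$ exists by Proposition \ref{p4}(ii). The inequality in \eqref{t2eq} follows on letting $m\to\infty$.

(i) Let $m$ vary arbitrarily along the sequence \eqref{S}. Let $\mathsf n$ be uniform on $\{m,\dots,m+L-1\}$ and independent of everything else. It is enough to show that $\|\hat\pi_{\mathsf n}-\pi_{\mathsf n}\|_{\BL}\to0$ in probability.

Fix $k$. Given $Y_{0:n-1}$ and the particles up to time $n$, the vector $Y_{n:n+k-1}$ has density $p^k_{\theta^*}(\cdot|\xi_n)$. By Proposition \ref{p3}(i) and Jensen's inequality,
\begin{align*}
E\,\KL\big(p^k_{\theta^*}(\cdot|\xi_n)\,\|\,\hat p^k_\theta(\cdot|\hat\xi_n)\big)
&=\sum_{j=n}^{n+k-1}l_j-E\log\hat p_\theta^k(Y_{n:n+k-1}|\hat\xi_n)\le\sum_{j=n}^{n+k-1}r_j .
\end{align*}
The average of the right side over the window tends to zero, by Theorem \ref{t1} and Assumption \ref{a3}. Pinsker's inequality and Lemma \ref{l1}(ii) then give
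\begin{equation}\label{kstep}
E\big\|p^k_{\theta^*}(\cdot|\xi_{\mathsf n})-p^k_{\theta^*}(\cdot|\hat\xi_{\mathsf n})\big\|_1\to0 .
\end{equation}

The pair $(\xi_{\mathsf n},\hat\xi_{\mathsf n})$ takes values in the compact space $\cP(\cX)^2$. Let $(\rho,\rho')$ be any subsequential limit in distribution. It has three properties.
\begin{itemize}
\item By \eqref{kstep} and Lemma \ref{l1}(i), almost surely $p^k_{\theta^*}(\cdot|\rho)=p^k_{\theta^*}(\cdot|\rho')$ in $L^1$ for all $k$.
\item Since $E\xi_n=\mu$ for every $n$, we have $E\rho=\mu$. Hence $\rho(\cA_0)=1$ almost surely.
\item We have $P(\mathsf n\ge j)\to1$ for each $j$. Proposition \ref{p4}(i), applied to $f=\dist(\cdot,T^j(\cX))$, shows that $\rho'(\cA)=1$ almost surely.
\end{itemize}
By Lemma \ref{l2}(ii), $\rho=\rho'$ almost surely. Thus $\|\hat\xi_{\mathsf n}-\xi_{\mathsf n}\|_{\BL}\to0$ in probability.

For each fixed $y$, the Bayes update of a measure by $q_\theta(y|\cdot)$ is uniformly continuous on $\Theta\times\cP(\cX)$. Let $\omega(y,\cdot)$ be its modulus of continuity. Then
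\[
\|\hat\pi_{\mathsf n}-\pi_{\mathsf n}\|_{\BL}\le\omega\big(Y_{\mathsf n},\,|\theta-\theta^*|+\|\hat\xi_{\mathsf n}-\xi_{\mathsf n}\|_{\BL}\big).
\]
The variable $Y_{\mathsf n}$ always has the law of $Y_0$, so the right side tends to zero in probability.

(ii) Let $c$ and $k$ be as in Proposition \ref{p2}. By Proposition \ref{p3}(i) and Jensen's inequality, for every multiple $n$ of $k$,
\begin{equation}\label{low}
\sum_{j<n}r_j\ge\KL(p^n\|\hat p^n_{\theta^*})\ge cn .
\end{equation}
Bayes' formula shows that the logarithm in \eqref{rn}, at time $j$, equals
\[
\log\hat\pi_j\big(1/q(Y_j|\cdot)\big)-\log\pi_j\big(1/q(Y_j|\cdot)\big).
\]
Let $\omega'(y,\cdot)$ be the modulus of continuity of $\rho\mapsto\log\rho(1/q(y|\cdot))$. It is bounded by $2\log\Gamma(y)$ and vanishes at zero. For all $t,s>0$,
\[
r_j\le E\omega'(Y_0,t)+2E\big(\log\Gamma(Y_0);\,\log\Gamma(Y_0)>s\big)+2s\,P\big(\|\hat\pi_j-\pi_j\|_{\BL}>t\big).
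\]
Choose $t$ and $s$ so that the first two terms sum to at most $c/2$. By \eqref{low}, the average over $j<n$ of the last probability is at least $c/(4s)$. Hence $\mathcal E\ge tc/(4s)$, and this bound does not depend on $\sigma$, $\alpha$ or $N$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{t3}]
In Parts (i) and (ii) respectively, put
\[
R_n(\theta)=\frac{\hat l_0\cdots\hat l_{n-1}}{p^n(Y_{0:n-1})},\qquad R_n(\theta)=\frac{\hat p^n_\theta(Y_{0:n-1})}{p^n(Y_{0:n-1})}.
\]
By Proposition \ref{p3}(i), in both cases
\begin{equation}\label{change}
E\big(R_n(\theta);\,Y_{0:n-1}\in B\big)=\int_B\hat p_\theta^n\,d\nu^n\qquad\text{for every Borel set }B\subset\cY^n .
\end{equation}
In Part (ii), let $\Theta_n$ be a $\sigma_n^3$-net of $\Theta$ with $O(\sigma_n^{-3d})$ points. By \eqref{eps}, it satisfies the conditions imposed on $\Theta_n$ in Part (i).

\emph{Step 1: the likelihood near the true parameter.} Let $\theta_n\in\Theta_n$ be nearest to $\theta^*$. We have $-E\log R_n(\theta_n)=o(n)$, by Theorem \ref{t1} in Part (i) and by Proposition \ref{p1} in Part (ii). Moreover, $E(\log R_n(\theta_n))^+\le ER_n(\theta_n)=1$. Consequently,
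\begin{equation}\label{near}
n^{-1}\log R_n(\theta_n)\to0\quad\text{in probability}.
\end{equation}

\emph{Step 2: the likelihood away from $\Theta^*$.} Fix $\vartheta\notin\Theta^*$. The sets $\{\rho:p^k_\vartheta(\cdot|\rho)=p^k\}$ are compact by Lemma \ref{l1}(i). They decrease with $k$ and have empty intersection, so one of them is empty. For this $k$, the density $p^k$ lies outside the compact convex subset $\{p^k_\vartheta(\cdot|\rho):\rho\in\cP(\cX)\}$ of $L^1(\nu^k)$. By the Hahn--Banach theorem and Lemma \ref{l1}(ii), there are a Borel function $\psi:\cY^k\to[-1,1]$, a number $c>0$ and a neighborhood $\mathcal U$ of $\vartheta$ such that
\begin{equation}\label{test}
\sup_{x\in\cX}\int\psi\,\hat p_\theta^k(\cdot|\delta_x)\,d\nu^k\le\bar\psi-2c,\qquad\bar\psi=E\psi(Y_{0:k-1}),
\end{equation}
for all $\theta\in\mathcal U$ and all large $n$.

Let $B_n$ be the set of $y_{0:n-1}$ for which the average of $\psi(y_{j:j+k-1})$ over $0\le j\le n-k$ exceeds $\bar\psi-c$. The observation process is ergodic, being a factor of the product of an ergodic system and an independent identically distributed sequence. Hence $P(Y_{0:n-1}\in B_n)\to1$.

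On $B_n$, the average of $\psi$ also exceeds $\bar\psi-c$ along at least one residue class of $j$ modulo $k$. The blocks in one class are disjoint. In the roughened model, \eqref{test} and the Markov property show that each of their terms has conditional mean at most $\bar\psi-2c$ given the preceding ones. The Azuma--Hoeffding inequality gives
\[
\int_{B_n}\hat p^n_\theta\,d\nu^n\le k\exp\big(-c^2(n/k-2)/2\big)\le e^{-2c'n}
\]
for some $c'>0$, all $\theta\in\mathcal U$ and all large $n$. By \eqref{change} and Markov's inequality,
\[
P\Big(\max_{\theta\in\Theta_n\cap\mathcal U}R_n(\theta)>e^{-c'n}\Big)\le P(Y_{0:n-1}\notin B_n)+|\Theta_n|e^{-c'n}\to0 .
\]
For $t>0$, the compact set $\{\theta:\dist(\theta,\Theta^*)\ge t\}$ is covered by finitely many such neighborhoods. Thus there is $c_t>0$ such that
\begin{equation}\label{far}
P\big(R_n(\theta)>e^{-c_tn}\text{ for some }\theta\in\Theta_n\text{ with }\dist(\theta,\Theta^*)\ge t\big)\to0 .
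\end{equation}
Part (i) follows from \eqref{near} and \eqref{far}.

\emph{Step 3: maximization over the whole parameter set.} Termwise differentiation of the Gaussian series for $G_\sigma$ shows that $|\nabla\log\kappa|\le C\sigma^{-2}$, with $C$ depending only on $d_x$. If $|\theta-\theta'|\le\sigma_n^3$, Assumption \ref{a1} therefore gives
\[
|\log R_n(\theta)-\log R_n(\theta')|\le C'n\sigma_n+\sum_{j<n}\omega_n(Y_j),
\]
where $C'$ is a constant and $\omega_n(y)$ is the supremum of $|\log q_\theta(y|x)-\log q_{\theta'}(y|x)|$ over all $x$ and all such pairs. By Assumption \ref{a2} and dominated convergence, $E\omega_n(Y_0)\to0$. So the right side, divided by $n$, tends to zero in probability.

Let $\theta_n'\in\Theta_n$ be nearest to $\hat\theta_n$. By the last bound and \eqref{near}, the negative part of $n^{-1}\log R_n(\theta'_n)$ tends to zero in probability. Then \eqref{far} shows that $\dist(\theta_n',\Theta^*)\to0$ in probability. Since $|\hat\theta_n-\theta_n'|\le\sigma_n^3$, Part (ii) follows.
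\end{proof}

\end{document}
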